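\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\def\C{\mathbb C}
\def\kk{\mathbf k}
\def\m{\mathfrak m}
\def\KK{\mathcal K}
\def\VV{\mathcal V}
\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\def\muhom{\mu\mathit{hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Picard--Lefschetz data and coalescing on singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic germ on a Milnor space $(X,x)$, for instance on a complete intersection with arbitrary singularities. We prove that if $f\in\m_{X,x}^2$, then the critical locus of $f$ stays connected in every deformation without vanishing cycles. The critical locus may have any dimension, and nothing is assumed about the monodromy of the deformed functions. This extends the non-coalescing theorem of Gabrielov, Lazzeri and L\^e to singular spaces. The proof rests on a reconstruction theorem: germs of perverse sheaves, and their morphisms, are determined by the Picard--Lefschetz data of any function in $\m^2$ with an isolated critical point. In particular, the Dynkin diagram of such a function on a Milnor space is connected. We show that neither the condition on $X$ nor the condition on $f$ can be dropped, and that a condition on the traces of the monodromy does not by itself prevent coalescing.
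\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Gab,Laz,Le}, A.~Gabrielov, F.~Lazzeri and L\^e D\~ung Tr\'ang discovered that an isolated critical point on a manifold cannot break up inside one level set.

\begin{theorem}[\textit{cf.} \cite{Gab,Laz,Le}]\label{classical}
Let $f_t$ be a deformation of a germ $f_0\colon(\C^n,0)\to(\C,0)$ with an isolated critical point. If all the critical points of $f_t$ near the origin lie on $f_t^{-1}(0)$, then there is only one of them.
\end{theorem}

Two explanations of this fact are known. One is that the Dynkin diagram of $f_0$ is connected, because the discriminant of a versal unfolding is irreducible. The other is A'Campo's theorem \cite{AC}: the trace of the monodromy on the vanishing cohomology is $(-1)^n$ at every critical point, and traces would add up if the point split.

Both explanations run into trouble on a singular space $X$. There the discriminant has one component for each stratum. A'Campo's theorem remains true, but only for functions in the square of the maximal ideal, and at a critical point of $f_t$ in the stratified sense this condition usually fails, even if it holds for $f_0$. Moreover, coalescing does occur: Buchweitz and Greuel found it in families of space curves \cite{BG}.

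In \cite{GLN}, Gim\'enez Conejero, L\^e and Nu\~no-Ballesteros constructed a geometric monodromy without fixed points for every $f\in\m^2_{X,x}$. They proposed \emph{Milnor spaces}, those whose rectified homotopical depth is everywhere equal to the dimension, as the setting for a singular version of Theorem~\ref{classical}. Their statement \cite[Theorem 6.9]{GLN} concerns isolated critical points and assumes that the trace is $(-1)^n$ at \emph{every} critical point of \emph{every} $f_t$ on the zero level. Our main result needs a hypothesis on $f_0$ alone, and it allows arbitrary critical loci.

Fix a field $\kk$ of coefficients. Say that a function \emph{has no vanishing cycles} on a germ if its Milnor fibres are acyclic at all the nearby points of its zero set.

\begin{theorem}\label{main}
Let $(\mathfrak X,x)$ be a germ of a Milnor space and let $\pi,F\colon(\mathfrak X,x)\to(\C,0)$ be holomorphic. Put $X_t=\pi^{-1}(t)$ and $f_t=F|_{X_t}$. Assume that
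\begin{enumerate}[label=(\roman*)]
\item $\pi$ has no vanishing cycles on $\mathfrak X$ and none on $F^{-1}(0)$;
\item $f_0\in\m^2_{X_0,x}$.
\end{enumerate}
Let $\Sigma_t$ be the closure of the set of points of $f_t^{-1}(0)$ where the Milnor fibre of $f_t$ is not acyclic. Then, for each small closed ball $B$ around $x$ and all small enough $t$, the set $\Sigma_t\cap B$ is non-empty and connected.
\end{theorem}

When $\mathfrak X=X\times\C$ and $f_0$ has an isolated critical point, (i) follows from the constancy of the total Milnor number on the zero level. So, \emph{on a Milnor space, a function in $\m^2_{X,x}$ admits no coalescing} (Corollary~\ref{isolated}).

No trace is computed in the proof. We replace the irreducibility of the discriminant by the indecomposability of the constant sheaf, and the next theorem connects the two ideas. Let $K$ be a perverse sheaf near $0\in\C^N$ and let $f$ have an isolated critical point with respect to $K$. A morsification of $f$ and a distinguished system of paths give spaces of vanishing cycles $\Phi_i$ and Picard--Lefschetz maps $m_{ji}\colon\Phi_i\to\Phi_j$. For the constant sheaf on $\C^N$ these amount to the usual intersection matrix.

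\begin{theorem}\label{recon}
Let $K,K'$ be germs of perverse sheaves at $0\in\C^N$, and let $f\in\m^2_{\C^N,0}$ have an isolated critical point with respect to both. Then the morphisms $K\to K'$ correspond bijectively to the families of linear maps $u_i\colon\Phi_i\to\Phi'_i$ such that $u_jm_{ji}=m'_{ji}u_i$ for all $i,j$.
\end{theorem}

Consequently, the Dynkin diagram of $f$ is connected whenever $K$ is indecomposable (Corollary~\ref{dynkin}).

The proof of Theorem~\ref{recon} uses the microlocal theory of sheaves of Kashiwara and Schapira \cite{KS}. The idea of moving a Lagrangian into generic position by a contact transformation, and then working with sheaves modulo constant ones, goes back to Kashiwara and Kawai \cite{KK}. For perverse sheaves it was developed by Andronikof \cite{And}, Waschkies \cite{Was}, and Gelfand, MacPherson and Vilonen \cite{GMV,GMV2}, to whom the data $(\Phi_i,m_{ji})$ are also due. We add two observations. A morphism between Picard--Lefschetz data extends over the whole parameter space of a family (Section~\ref{sec:PL}), and for $f\in\m^2$ the microlocalization loses no information (Section~\ref{sec:recon}).

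To reach non-isolated critical loci we add a generic form of high degree, in the manner of Iomdin \cite{Iom}. The Thom condition makes this perturbation uniform in $t$. We derive that condition from (i) in Section~\ref{sec:thom}, following \cite{BMM,Mas}; for deformations of this kind on a smooth space see also \cite{IPA}.

At the end of Section~\ref{sec:proof} we show that Theorem~\ref{main} fails without (ii), and also without the Milnor property. In Section~\ref{sec:app} we give a family with coalescing which satisfies all the hypotheses of \cite[Theorem 6.9]{GLN}, so that statement needs an additional assumption. In this family $\pi$ has a vanishing cycle on $\mathfrak X$ and $f_0\notin\m^2$. We do not know whether the first half of (i) can be omitted when (ii) holds. That case includes general families of isolated complete intersection singularities, which are the subject of \cite{CNOT}, and our results do not cover it.

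\section{The Thom condition}\label{sec:thom}

All complexes are bounded constructible complexes of $\kk$-vector spaces. We write $\MS(K)$ for the micro-support of $K$, and we identify the real and the holomorphic cotangent bundles of a complex manifold by taking real parts. We put $\rho(x)=|x|^2$, so that $\partial\rho$ is conormal to the spheres centred at the origin. The vanishing cycle functor $\phi_h$ is normalized to preserve perversity; its stalks are $R\Gamma(\text{ball},\text{Milnor fibre};K)$.

We use the estimates for micro-supports of \cite[\S5.4]{KS} and the following facts. Here $K$ is perverse on a complex manifold and $h$ is holomorphic.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $\supp\phi_hK=\{x: h(x)=0,\ dh(x)\in\MS(K)\}$; see \cite[\S3]{Mas}.
\item\label{F2} If a smooth hypersurface $H$ is non-characteristic for $K$, then $K|_H[-1]$ is perverse and its micro-support is the image of $\MS(K)|_H$ in $T^*H$; see \cite[\S9.4, \S10.3]{KS}.
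\item\label{F3} If $j$ is the inclusion of $\{h\ne0\}$, then $j_!j^{-1}K$ is perverse. Let $T^*_Z$ be a component of $\MS(K)$ with $h|_Z$ non-constant. Then $\MS(j_!j^{-1}K)$ contains the part of the relative conormal space $T^*_{h|Z}$ lying over $h=0$; see \cite[\S3]{Gin} and \cite[\S3.4]{BMM}.
\end{enumerate}

Let $(x,t)$ be coordinates on $\C^N\times\C$. Let $\KK$ be a perverse sheaf and $F$ a holomorphic function near the origin, with $F(0)=0$, and put $Y=F^{-1}(0)$.

\begin{definition}
The pair $(\KK,F)$ is a \emph{deformation without vanishing cycles} if $\phi_t\KK=0$ and $\phi_t(\KK_Y)=0$ near the origin.
\end{definition}

Assume this for the rest of the section, and let $\KK'=j_!j^{-1}\KK$, where $j$ is the inclusion of the complement of $Y$. Then $\phi_t\KK'=0$ too. By \ref{F1}, near the origin the covector $dt$ lies neither in $\MS(\KK)$ nor in $\MS(\KK')$. By \ref{F2}, the shifted restrictions $K_t$ and $K'_t$ of these sheaves to $\C^N\times\{t\}$ are perverse. We put
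\[
f_t=F(\cdot,t),\qquad \Lambda_t=\MS(K_t),\qquad L=\MS(K_0)\cup\MS(K_0'),
\]
\[
\Sigma_t=\supp\phi_{f_t}K_t=\{x: f_t(x)=0,\ df_t(x)\in\Lambda_t\}.
\]
The set $L$ is a conic Lagrangian, so it is contained in the union of the conormal bundles of the strata of a Whitney stratification of $(\C^N,0)$. We shall use the Thom condition in the following form.

\begin{lemma}\label{thom}
Let $(x_n,t_n)\to(x,0)$, with $x$ near $0$ and $f_{t_n}(x_n)\to0$. Let $\xi_n\in\Lambda_{t_n}$ be covectors at $x_n$, let $c_n\in\C$, and suppose that $\xi_n+c_n\,df_{t_n}(x_n)\to\zeta$. Then $(x,\zeta)\in L$ and $c_nf_{t_n}(x_n)\to0$.
\end{lemma}

\begin{proof}
Let $\Lambda^F$ be the closure of $\MS(\KK)+\C\,dF$. A component $T_Z^*$ of $\MS(\KK)$ contributes $T^*_Z$ to $\Lambda^F$ if $F|_Z=0$, and $T^*_{F|Z}$ otherwise. By \ref{F3}, the part of $\Lambda^F$ over $Y$ lies in $\MS(\KK)\cup\MS(\KK')$. Hence the closed conic set $\Lambda^F$ does not contain $dt$ at the origin. It follows that, near the origin, the $dt$-component of an element of $\Lambda^F$ is bounded by a constant times the norm of its $dx$-component.

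Lift $\xi_n$ to $\tilde\xi_n\in\MS(\KK)$. The covectors $\tilde\xi_n+c_ndF$ are then bounded. Their limit points lie in $\MS(\KK)\cup\MS(\KK')$, and so $(x,\zeta)\in L$ by \ref{F2}.

Suppose that $|c_nF(x_n,t_n)|\ge\delta>0$ along a subsequence. Then $1/c_n\to0$. Apply the curve selection lemma to the set of triples $(z,\tilde\zeta,u)$ with
\[
u\ne0,\qquad u\tilde\zeta-dF(z)\in\MS(\KK),\qquad |F(z)|\ge\delta|u|.
\]
We get a real analytic arc in this set along which $u$ and $F$ tend to $0$ and $\tilde\zeta$ has a finite limit. The canonical $1$-form vanishes along any arc in $\MS(\KK)$, so $(F\circ z)'=u\langle\tilde\zeta,z'\rangle$. Thus $F\circ z$ vanishes to a higher order than $u$, a contradiction.
\end{proof}

\section{Picard--Lefschetz sheaves}\label{sec:PL}

Let $B\subset\C^N$ be a closed ball centred at $0$, $S\subset\C^m$ a convex open set and $D\subset\C$ an open disc with coordinate $v$. Consider a perverse sheaf $\KK$ near $B\times S$ for which the slices $\C^N\times\{s\}$ are non-characteristic, and a holomorphic function $h$ near $B\times S$. Denote by $K_s$ and $h_s$ the restrictions of $\KK[-m]$ and $h$ to the slices. A \emph{critical point} of $h_s$ is a point $x\in B$ with $h_s(x)\in D$ and $dh_s(x)\in\MS(K_s)$.

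\begin{definition}\label{adm}
These data are \emph{admissible} if:
\begin{enumerate}[label=(\roman*)]
\item whenever $x\in\partial B$, $h_s(x)\in D$ and $a\,\partial\rho(x)+c\,dh_s(x)\in\MS(K_s)$ with $a,c\in\C$, we have $a=c=0$;
\item all the critical values of all the $h_s$ lie in one compact subset of $D$.
\end{enumerate}
\end{definition}

In this case the critical points form an analytic subset of $\mathring B\times S$ which is proper, hence finite, over $S$. The critical values therefore form an analytic set $\Delta\subset S\times D$, finite over $S$. Let $S^\circ\subset S$ be the complement of a proper analytic subset, such that $\Delta$ is an unramified covering over $S^\circ$.

Let $R$ be the restriction to $S\times D$ of the direct image of $\KK[-m]|_{B\times S}$ under the proper map $(x,s)\mapsto(s,h_s(x))$. The estimate for proper direct images gives:
\begin{equation}\label{nonchar}
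\text{a non-zero covector in $\MS(R)$ lies over $\Delta$ and has non-zero $dv$-component.}
\end{equation}
So $R$ is locally constant outside $\Delta$. Also, let $S'\subset S$ be open and let $D'$ be either $D$ or a smaller disc with $(S'\times\partial D')\cap\Delta=\varnothing$. Then the direct image of $R|_{S'\times D'}$ on $S'$ is locally constant, with stalks $R\Gamma(\{s\}\times D';R)$.

We now remove the constant part of $R$. Let $p_1,p_2\colon S\times D\times D\to S\times D$ be the projections, and put
\[
R^\flat=Rp_{2*}\big((p_1^{-1}R)_{\{v_1\ne v_2\}}\big).
\]
For a complex satisfying \eqref{nonchar} there is a triangle $R^\flat\to p^{-1}Rp_*R\to R$, where $p$ is the projection to $S$. Thus the functor $R\mapsto R^\flat$ kills the constant complexes, and $R^\flat$ differs from $R[-1]$ by a constant complex. For our $R$, a choice of paths gives
\begin{equation}\label{stalk}
R^\flat_{(s,v)}=R\Gamma\big(B\cap h_s^{-1}(D),\,B\cap h_s^{-1}(v);K_s\big)\cong\bigoplus_{x}(\phi_{h_s-h_s(x)}K_s)_x,
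\end{equation}
where $x$ runs over the critical points with $h_s(x)\neq v$. The summands are stalks of perverse sheaves with finite support, so they are concentrated in degree $0$.

\begin{definition}
The sheaf $\VV=R^\flat$ on $S\times D$ is the \emph{Picard--Lefschetz sheaf} of $(\KK,h)$.
\end{definition}

It satisfies \eqref{nonchar}, and its formation commutes with restriction to affine subspaces of $S$. By construction $R\Gamma(\{s\}\times D;\VV)=0$. In particular $\VV|_{\{s\}\times D}$ has no section supported at a point, so \emph{each of its stalks injects into the nearby stalks}.

\begin{proposition}\label{extension}
Let $\VV,\VV'$ be Picard--Lefschetz sheaves on $S\times D$, and let $\Delta$ and $S^\circ$ refer to both of them. Let $U$ be either a point of $S^\circ$ or a non-empty connected open subset of $S$. Then every morphism $\VV|_{U\times D}\to\VV'|_{U\times D}$ extends uniquely to $S\times D$. Moreover, a morphism $\VV\to\VV'$ is determined by its stalk at any point outside $\Delta$.
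\end{proposition}

\begin{proof}
The last assertion holds because the complement of $\Delta$ is connected and stalks inject into nearby stalks.

Locally over $S^\circ$ the pair $(S^\circ\times D,\Delta)$ is a product. The two sheaves are locally constant outside $\Delta$. They are also locally constant along $\Delta$, since a stalk there is the space of sections over a small vertical disc. Hence the spaces
\[
\mathcal H_s=\Hom(\VV|_{\{s\}\times D},\VV'|_{\{s\}\times D})
\]
form a local system $\mathcal H$ on $S^\circ$.

Choose $v_\infty\in D$ so close to $\partial D$ that $S\times\{v_\infty\}$ misses $\Delta$. Taking stalks at $v_\infty$ embeds $\mathcal H$ into the local system $s\mapsto\Hom(\VV_{(s,v_\infty)},\VV'_{(s,v_\infty)})$. The latter is defined on the whole convex set $S$, so it is constant. Therefore $\mathcal H$ is constant, and a morphism over one point of $S^\circ$ extends uniquely to $S^\circ\times D$.

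Finally, $S\times D$ has a basis of open sets $S'\times D'$ as above, with $S'$ a ball. The sections of $\VV$ on such a set are the sections of a local system on $S'$, and these do not change when $S'$ is replaced by the connected set $S'\cap S^\circ$. So $\VV$ is the direct image of its restriction to $S^\circ\times D$, and so is $\VV'$. This gives the extension to $S\times D$. The case of an open set $U$ follows by choosing a point of the connected set $U\cap S^\circ$.
\end{proof}

\section{Reconstruction of a perverse sheaf}\label{sec:recon}

For a covector $p$ on a manifold $M$, let $D^b(M;p)$ be the localization of the derived category by the complexes whose micro-support misses $p$. By \cite[Theorem 6.1.2]{KS},
\begin{equation}\label{loc}
H^j\muhom(V,V')_p=\Hom_{D^b(M;p)}(V,V'[j]).
\end{equation}
The complex $\muhom(V,V')$ is supported in $\MS(V)\cap\MS(V')$.

\begin{lemma}\label{sato}
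Let $V,V'$ be $\mathbb R$-constructible near $w\in M$, and suppose that $V'_w=0$. Then the natural map
\[
R\mathcal Hom(V,V')_w\longrightarrow R\Gamma\big(T^*_wM\setminus0;\muhom(V,V')\big)
\]
is an isomorphism.
\end{lemma}

\begin{proof}
This is the stalk at $w$ of Sato's triangle \cite[\S4.3--4.4]{KS}. Its third term is $R\mathcal Hom(V,\kk)_w\otimes V'_w=0$.
\end{proof}

In this section the sheaf does not depend on the parameter. We fix a perverse sheaf $K$ and a function $f$ near $B$, we take $S\subset\C^N$, and we put
\[
h_\lambda(x)=f(x)+\langle\lambda,x\rangle,\qquad \langle\lambda,x\rangle=\textstyle\sum\lambda_ix_i.
\]
Assume that these data are admissible, and write $\VV(K,f)$ for their Picard--Lefschetz sheaf.

Let $G$ be the direct image of $K|_B$ under the graph embedding $x\mapsto(x,f(x))$ into $\C^N\times\C$, with coordinates $(x,w)$. Then $R$ is the transform of $G$ whose kernel is the constant sheaf on the hypersurface $v=w+\langle\lambda,x\rangle$. Over the set $\sigma\neq0$, the conormal bundle of this hypersurface gives the graph of the contact transformation
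\[
\chi\colon\big(x,w;\ \sigma(dw+\lambda\,dx)\big)\longmapsto\big(\lambda,\ w+\langle\lambda,x\rangle;\ \sigma(dv-x\,d\lambda)\big).
\]
By \cite[Theorem 7.2.1]{KS}, the transform is an equivalence between the localized categories at $p$ and at $\chi(p)$, for each $p$ with $\sigma\ne0$. In particular it matches the micro-supports there. Since $\VV(K,f)$ and $R[-1]$ differ by a constant complex, we obtain:

\begin{lemma}\label{seen}
If $x$ is a critical point of $h_\lambda$, then the covector $dv-x\,d\lambda$ at $(\lambda,h_\lambda(x))$ belongs to $\MS(\VV(K,f))$.\qed
\end{lemma}

Suppose now that $0\in S$, that $f(0)=0\in D$, and that $f$ has no critical point other than the origin. By \eqref{stalk}, the stalk of $\VV(K,f)$ at $(0,0)$ is zero. Every germ with an isolated critical point gives such data, by taking $B$, $D$ and $S$ small, in this order.

The germ of $\VV(K,f)$ at $(0,0)$ does not depend on these choices. Indeed, restriction to a smaller ball gives a morphism whose cone is locally constant near $(0,0)$ and has zero stalk there. So this germ depends functorially on the germ of $K$.

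\begin{proposition}\label{faithful}
Let $K,K'$ and $f$ be as in the last two paragraphs, and assume that $df(0)=0$. Then the functor $K\mapsto\VV(K,f)$ induces a bijection
\[
\Hom(K,K')_0\longrightarrow\Hom\big(\VV(K,f),\VV(K',f)\big),
\]
where the left-hand side consists of germs of morphisms at $0$, and the right-hand side of morphisms on $S\times D$.
\end{proposition}

\begin{proof}
Call the two sheaves $\VV$ and $\VV'$. For small $\lambda$ all the critical values are close to $0$. So a germ of a morphism $\VV\to\VV'$ at $(0,0)$ extends uniquely to $U\times D$ for a small ball $U$, and then to $S\times D$ by Proposition~\ref{extension}. It is therefore enough to consider germs.

Over $(0,0)$, the micro-supports of $\VV$ and $\VV'$ lie in the line $\C\,dv$. Let $\mathcal M$ be the restriction of $\muhom(\VV,\VV')$ to $\C^*dv$. Lemma~\ref{sato} gives
\[
\Hom(\VV,\VV')_{(0,0)}=H^0R\Gamma(\C^*;\mathcal M).
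\]
We have $\sigma dv=\chi(p_\sigma)$, where $p_\sigma=(0,0;\sigma dw)$. The pull-back of $p_\sigma$ by the graph embedding is $\sigma\,df(0)$, \emph{which is the zero covector}. On the zero section, $\muhom$ is $R\mathcal Hom$. Using \eqref{loc}, the equivalence above, and the compatibility of $\muhom$ with closed embeddings \cite[\S4.4]{KS}, we get
\[
H^j(\mathcal M)_\sigma\cong H^j\muhom(G,G')_{p_\sigma}\cong H^jR\mathcal Hom(K,K')_0 .
\]
These groups vanish for $j<0$, because $K$ and $K'$ are perverse. Hence $H^0R\Gamma(\C^*;\mathcal M)=\Gamma(\C^*;H^0\mathcal M)$.

Our functor defines a map from the constant sheaf on $\C^*$ with stalk $\Hom(K,K')_0$ to $H^0\mathcal M$. On each stalk it is the isomorphism just found for $j=0$. So it is an isomorphism of sheaves, and we conclude by taking global sections.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{recon}]
Choose data which are admissible for $K\oplus K'$, and take a generic $\lambda\in S^\circ$. Let $c_1,\dots,c_r$ be the critical values of $h_\lambda$. The gradient of a critical value with respect to $\lambda$ is the corresponding critical point, so each $c_i$ comes from a single critical point $x_i$. Put $\Phi_i=(\phi_{h_\lambda-c_i}K)_{x_i}$.

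By \eqref{stalk}, a distinguished system of paths from $v_\infty$ to the $c_i$ identifies the stalk of $\VV(K,f)$ at $(\lambda,v_\infty)$ with $\bigoplus_j\Phi_j$. It identifies the stalk at $(\lambda,c_i)$ with the subspace $W_i=\bigoplus_{j\ne i}\Phi_j$. The monodromy $T_i$ around $c_i$ is the identity on $W_i$. By definition, $m_{ji}\colon\Phi_i\to\Phi_j$ is the $j$-th component of $(T_i-1)|_{\Phi_i}$.

A morphism of sheaves on $\{\lambda\}\times D$ is a linear map $\bigoplus\Phi_j\to\bigoplus\Phi'_j$ which sends each $W_i$ into $W_i'$ and commutes with the monodromies. The first condition says that the map is diagonal. The second then reads $u_jm_{ji}=m'_{ji}u_i$. The theorem follows from Propositions~\ref{extension} and~\ref{faithful}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We prove a more general statement, in the notation of Section~\ref{sec:thom}.

\begin{theorem}\label{general}
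Let $(\KK,F)$ be a deformation without vanishing cycles. Assume that $df_0(0)=0$, and that the germ of $K_0$ at the origin is non-zero and indecomposable. Then for each small closed ball $B$ there is $\tau>0$ such that $\Sigma_t\cap B$ is non-empty and connected for $|t|<\tau$.
\end{theorem}

We first choose a perturbation which makes the critical point of $f_0$ isolated.

\begin{lemma}\label{iomdin}
Let $g$ be a generic homogeneous polynomial of sufficiently large degree $d\ge2$. There is $\varepsilon_0>0$ such that, on a punctured neighbourhood of $0\in\C^N$:
\begin{enumerate}[label=(\alph*)]
\item if $a\,\partial\rho(x)+b\,dg(x)\in L$ and $b\,g(x)=0$, then $a=b=0$; moreover $dg(x)\notin L$;
\item $df_0(x)+\varepsilon\,dg(x)\notin\Lambda_0$ for $0<|\varepsilon|<\varepsilon_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a Whitney stratification whose conormal bundles cover $L$. By Bertini's theorem, outside the origin $\{g=0\}$ is smooth and transverse to the strata. Small spheres are transverse to the strata and to their intersections with $\{g=0\}$. This gives the first claim. The second follows, since the stratified critical points of $g$ near the origin lie on $\{g=0\}$.

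(b) Let $\Lambda'\ne T_0^*\C^N$ be an irreducible component of the germ of $\Lambda_0$ at $(0,0)$. If $\xi=df_0(x)$ identically on $\Lambda'$, there is nothing to prove, as $dg\neq0$ outside the origin. Otherwise let $Z\to\Lambda'$ be the normalized blow-up of the product of the ideals $(x)$ and $(\xi-df_0(x))$, and let $Z_0$ be its fibre over $(0,0)$. On $Z$ we have two holomorphic maps to $\mathbb P^{N-1}$, namely $\alpha=[x]$ and $\beta=[\xi-df_0(x)]$. The function
\[
\omega=|\xi-df_0(x)|\,/\,|x|^{d-1}
\]
is locally the modulus of a meromorphic function, up to a positive continuous factor. Take $d$ so large that, near the compact set $Z_0$, no component of the divisor of zeros of $\omega$ lies in $\{x=0\}$. That divisor then meets $\{x=0\}$ in a set $A$ of dimension at most $N-2$.

For $x\ne0$ the linear map $g\mapsto dg(x)$ is onto $\C^N$. So, at each point of $Z$, the condition $dg(\alpha)\in\beta$ has codimension $N-1$ in the space of polynomials $g$. Hence, for generic $g$, the closed set $\Gamma=\{dg(\alpha)\in\beta\}\subset Z$ misses $A$. As $Z$ is normal, $\omega$ is bounded below by a positive constant on $\Gamma$ near $Z_0$. On the other hand, a point of $\Lambda'$ with $x\ne0$ and $\xi=df_0+\varepsilon\,dg$, $\varepsilon\neq 0$, lifts to a point of $\Gamma$ where $\omega\le C|\varepsilon|$. This is impossible for small $x$ and $\varepsilon$.
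\end{proof}

The set $\Sigma=\bigcup_t\Sigma_t\times\{t\}$ is analytic, being the image of an analytic subset of $\MS(\KK)$ by a finite map. Stratify it so that $t|_\Sigma$ satisfies the Thom condition \cite[Th\'eor\`eme 4.2.1]{BMM}. From now on $B$ is any closed ball on which Lemma~\ref{iomdin} holds, and on which $\rho$ has no critical point on the strata of $\Sigma_0$ except the origin. A minimum of $\rho$ on a connected component of $\Sigma_t\cap B$ is a stratified critical point of $\rho|_{\Sigma_t}$. By the Thom condition, such points tend to the origin with $t$. Hence:
\begin{equation}\label{near}
\begin{gathered}
\text{given $\delta>0$, for all small $t$ each connected component}\\
\text{of $\Sigma_t\cap B$ contains a point with $|x|<\delta$.}
\end{gathered}
\end{equation}
Consider the family
\[
h=h_{t,\varepsilon,\lambda}=f_t+\varepsilon g+\langle\lambda,\cdot\rangle .
\]

\begin{lemma}\label{uniform}
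There are $\eta,\eta',\tau,\varepsilon_1>0$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For each $\varepsilon$ with $0<|\varepsilon|<\varepsilon_1$, the data $(\KK,h)$ are admissible for $B$ and
\[
S_\varepsilon=\{(t,\lambda):|t|<\tau,\ |\lambda|<\eta'|\varepsilon|\},\qquad D_\varepsilon=\{|v|<\eta|\varepsilon|\}.
\]
\item If $|t|<\tau$, $x\in\partial B$, $f_t(x)=0$ and $a\,\partial\rho+c\,df_t\in\Lambda_t$ at $x$, then $a=0$.
\end{enumerate}
\end{lemma}

The point is that $\tau$ does not depend on $\varepsilon$.

\begin{proof}
Suppose that Definition~\ref{adm}(i) fails for every choice of the constants. Then there is a convergent sequence of points $x\in\partial B$ along which $t$, $\varepsilon$, $\lambda/\varepsilon$ and $h(x)/\varepsilon$ tend to $0$, with
\[
\xi=a\,\partial\rho+c\,dh\in\Lambda_t,\qquad |a|+|c\varepsilon|=1 .
\]
We may assume that $(a,c\varepsilon)\to(a_0,b_0)$. Then $f_t(x)\to0$ and $\xi-c\,df_t\to a_0\partial\rho+b_0dg$. By Lemma~\ref{thom}, this limit lies in $L$, and $cf_t(x)\to0$. It follows that
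\[
c\varepsilon\,g(x)=c\varepsilon\,\frac{h(x)-\langle\lambda,x\rangle}{\varepsilon}-cf_t(x)\longrightarrow0 .
\]
So $b_0g=0$ at the limit point, which contradicts Lemma~\ref{iomdin}(a).

We now keep $\eta$ fixed and shrink the other constants. Take a convergent sequence of critical points $x$ along which $t$, $\varepsilon$ and $\lambda/\varepsilon$ tend to $0$. We have $dh/\varepsilon\in\Lambda_t$ and $dh/\varepsilon-df_t/\varepsilon\to dg$. By Lemma~\ref{thom}, $dg\in L$ at the limit point, which must be the origin, and $f_t(x)/\varepsilon\to0$. Hence $h(x)/\varepsilon\to0$. So for small $\eta',\tau,\varepsilon_1$ all the critical values have modulus at most $\eta|\varepsilon|/2$. This proves (a).

If (b) failed for arbitrarily small $t$, we could divide by $a$, and Lemma~\ref{thom} would give $\partial\rho\in L$ at a point of $\partial B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
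By \eqref{near} we may take $\tau$ so small that, for $|t|<\tau$, each connected component of $\Sigma_t\cap B$ contains a point $x$ with
\begin{equation}\label{small}
|dg(x)|<\eta',\qquad |g(x)-\langle dg(x),x\rangle|<\eta .
\end{equation}
Fix $t_0$ with $|t_0|<\tau$, and write $\Sigma_{t_0}\cap B=\Sigma^1\sqcup\Sigma^2$ with $\Sigma^1,\Sigma^2$ compact, possibly empty. We must show that exactly one of them is non-empty. Choose disjoint open neighbourhoods $N^1,N^2$ of these sets, with $N^i=\varnothing$ if $\Sigma^i=\varnothing$.

\smallskip\noindent\emph{Step 1: a splitting near $t_0$.}
Let $\tilde R$ be the direct image of $\KK[-1]$, restricted to $x\in B$, under the map
\[
(x,t,\varepsilon,\lambda)\mapsto\big(t,\varepsilon,\lambda,h_{t,\varepsilon,\lambda}(x)\big).
\]
Put $w=(t_0,0,0,0)$. Near $w$ there is a natural morphism from the constant complex with stalk $\tilde R_w$ to $\tilde R$. Its cone $V$ satisfies $V_w=0$.

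Let $p$ be a non-zero covector in $\MS(V)$ at $w$, with $dv$-component $\sigma$ and $d\lambda$-component $\nu$. By the estimate for direct images, $p$ comes from a point $x\in B$ with $f_{t_0}(x)=0$ and
\[
\sigma\,df_{t_0}(x)+a\,\partial\rho(x)\in\Lambda_{t_0},\qquad \nu=-\sigma x,
\]
and its $d\varepsilon$-component is $-\sigma g(x)$. Here $a=0$: this is automatic in the interior of $B$, and it is Lemma~\ref{uniform}(b) on the boundary. If $\sigma$ were zero, then $p$ would be a multiple of $dt$ lying in $\MS(\KK)$, which is impossible. So $\sigma\ne0$ and $-\nu/\sigma=x\in\Sigma^1\cup\Sigma^2$. The non-zero covectors of $\MS(V)$ at $w$ are thus divided into two disjoint closed sets $A^1$ and $A^2$.

By Lemma~\ref{sato},
\[
\Hom(V,V)_w=H^0\big(A^1;\muhom(V,V)\big)\oplus H^0\big(A^2;\muhom(V,V)\big).
\]
Write the identity as $e^1+e^2$ accordingly. The decomposition is natural in the second argument, so composition on the left with $e^1$ preserves both summands. From $e^1=e^1e^1+e^1e^2$ we get $e^1e^1=e^1$. Idempotents split in the bounded derived category, so near $w$
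\[
V=V^1\oplus V^2 .
\]
By \eqref{loc}, $V^1$ is zero in the localized category at each point of $A^2$, and vice versa. Micro-supports are closed and conic. Therefore, on some neighbourhood $\Omega$ of $w$,
\begin{equation}\label{sides}
\text{each non-zero covector in $\MS(V^i)$ has $\sigma\ne0$ and $-\nu/\sigma\in N^i$.}
\end{equation}

\smallskip\noindent\emph{Step 2: transport to $t=0$.}
Fix $\varepsilon$ with $0<|\varepsilon|<\min(\varepsilon_0,\varepsilon_1)$, so small that $\Omega$ contains the slice $U\times D_\varepsilon$ at this value of $\varepsilon$, where
\[
U=\{(t,\lambda)\in S_\varepsilon:|t-t_0|<\delta\}
\]
for some $\delta>0$. Let $\VV$ be the Picard--Lefschetz sheaf on $S_\varepsilon\times D_\varepsilon$ given by Lemma~\ref{uniform}(a). The functor $\flat$ kills constant complexes, so Step 1 gives
\[
\VV|_{U\times D_\varepsilon}=\VV^1\oplus\VV^2,\qquad \VV^i=(V^i|_{U\times D_\varepsilon})^\flat .
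\]
By Proposition~\ref{extension}, the projector onto $\VV^1$ extends to an idempotent $e$ of $\VV$.

The restriction of $\VV$ to $t=0$ is $\VV(K_0,f_0+\varepsilon g)$. The function $f_0+\varepsilon g$ has zero differential at the origin, and it has no other critical point by Lemma~\ref{iomdin}(b). By Proposition~\ref{faithful}, the endomorphism ring of this restriction is that of the germ $K_0$. It is non-zero, and its only idempotents are $0$ and $1$. So $\VV$ has non-zero stalks outside $\Delta$, and $e$ is $0$ or $1$ at one such point, hence everywhere. Thus exactly one of $\VV^1,\VV^2$ is non-zero. Say that $\VV^1\ne0$ and $\VV^2=0$.

\smallskip\noindent\emph{Step 3: conclusion.}
If $\Sigma^1$ were empty, then $V^1$ would be locally constant by \eqref{sides}, and $\VV^1$ would be zero. So $\Sigma^1\neq\varnothing$.

Suppose that $\Sigma^2\neq\varnothing$. Take $x\in\Sigma^2$ satisfying \eqref{small}, and put $\lambda=-\varepsilon\,dg(x)$. Then $(t_0,\lambda)\in U$. The function $h_{t_0,\varepsilon,\lambda}$ has differential $df_{t_0}(x)\in\Lambda_{t_0}$ at $x$, and its value there lies in $D_\varepsilon$. By Lemma~\ref{seen}, $dv-x\,d\lambda$ belongs to the micro-support of $\VV|_{t=t_0}$. But $\VV|_{t=t_0}=\VV^1|_{t=t_0}$ differs from a shift of the restriction of $V^1$ by a constant complex. This restriction is non-characteristic, so \eqref{sides} gives $x\in N^1$. This is a contradiction.
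\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Embed $(\mathfrak X,x)$ in $(\C^N\times\C,0)$ so that $\pi=t$, and let $n+1=\dim\mathfrak X$. Since $\mathfrak X$ is a Milnor space, $\KK=\kk_{\mathfrak X}[n+1]$ is perverse \cite[\S1]{HL}. The ideal of $X_0$ is generated by $t$ and the ideal of $\mathfrak X$. So, by (ii), we can extend $F$ to the ambient space in such a way that $F(\cdot,0)\in\m^2_{\C^N,0}$. By (i), $(\KK,F)$ is a deformation without vanishing cycles. The germ $K_0=\kk_{X_0}[n]$ has endomorphism ring $\kk$, so it is indecomposable, and Theorem~\ref{general} applies.
\end{proof}

The next two examples show that the hypotheses on $f_0$ and on the space are both needed, even for isolated critical points on a fixed space.

\begin{example}
In $\C^5$, with coordinates $(a,u,b,w,c)$, let $X$ be the union of the coordinate planes $(a,u)$, $(u,b)$, $(b,w)$ and $(w,c)$. No point disconnects this surface locally, so it is a Milnor space. Consider
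\[
f_t=a+b+c+(u-t)^2+(w-t)^2-t^2 .
\]
The function $f_0$ has an isolated critical point. Its Milnor fibre is a chain of four discs, in which consecutive discs meet at two, one and two points. So $\mu(f_0)=2$. For $t\ne0$, the point $u=t$ of the $u$-axis and the point $w=t$ of the $w$-axis are critical, and both lie on $f_t^{-1}(0)$. At each of them the Milnor fibre consists of two discs meeting at two points, so $\mu=1$. The origin is a stratified critical point as well, but its Milnor fibre is contractible. Here only condition (ii) of Theorem~\ref{main} fails.
\end{example}

\begin{example}
Let $X\subset\C^4$ be the union of the planes $(x,y)$ and $(z,w)$, and let $f_t=(x-t)y+zw$. Conditions (i) and (ii) hold, and $\Sigma_t$ consists of the origin and the point $(t,0,0,0)$. The origin disconnects $X$, which is not a Milnor space.
\end{example}

\section{Applications}\label{sec:app}

Our first application is the singular version of the theorem of Gabrielov and Lazzeri. In the notation of Theorem~\ref{recon}, the \emph{Dynkin diagram} of $(K,f)$ has one vertex for each $i$ with $\Phi_i\ne0$. Two vertices $i\neq j$ are joined when $m_{ij}$ or $m_{ji}$ is non-zero.

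\begin{corollary}\label{dynkin}
Let $K$ be an indecomposable germ of a perverse sheaf at $0\in\C^N$, and let $f\in\m^2_{\C^N,0}$ have an isolated critical point with respect to $K$. Then the Dynkin diagram of $(K,f)$ is connected, for every distinguished system of paths.
\end{corollary}

\begin{proof}
Let $u_i$ be the identity for the vertices of one connected component, and zero for the others. By Theorem~\ref{recon}, this defines a non-zero idempotent of $K$, which must be the identity.
\end{proof}

This applies to the constant sheaf of a Milnor space, and to the intersection complex of any irreducible germ. It also applies to the extension by zero of the constant sheaf on the complement of any hypersurface of $\C^N$. For a smooth hypersurface, this is the case of boundary singularities (\textit{cf.} \cite{Art}).

Our second application is to isolated critical points. On a Milnor space the Milnor fibre at such a point is a bouquet of spheres of the middle dimension (see \cite[\S6]{GLN}). We write $\mu$ for their number, and call the point \emph{non-trivial} if $\mu>0$.

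\begin{corollary}\label{isolated}
Let $\mathfrak X$, $\pi$, $X_t$ and $f_t$ be as in the first two sentences of Theorem~\ref{main}. Suppose that $\pi$ has no vanishing cycles on $\mathfrak X$, as happens when $\mathfrak X=X\times\C$. Let $f_0\in\m^2_{X_0,x}$ have an isolated critical point in the stratified sense, and let $B$ be a small Milnor ball for $f_0$. If
\[
\sum_{y\in f_t^{-1}(0)\cap B}\mu_y(f_t)=\mu_x(f_0)
\]
for all small $t$, then $f_t^{-1}(0)\cap B$ contains exactly one non-trivial critical point of $f_t$.
\end{corollary}

\begin{proof}
We check the second half of (i). Put $\KK=\kk_{\mathfrak X}[\dim\mathfrak X]$ and $Y=F^{-1}(0)$. For small discs $D$ and $S=\{|t|<\tau\}$, the data $(\KK,F)$ are admissible. Their Picard--Lefschetz sheaf has generic rank $\mu_x(f_0)$. By \eqref{stalk} and the hypothesis, its stalks along $v=0$ are zero. Hence $R$ is constant along $v=0$. In other words, the direct image of $\KK_{Y\cap B}$ by $\pi$ has no vanishing cycles.

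At the points of $f_0^{-1}(0)\cap B$ other than $x$, the covector $dt$ is not in $\MS(\KK)+\C\,dF$. On $\partial B$ this remains true after adding multiples of $\partial\rho$. So $\phi_t(\KK_{Y\cap B})$ is supported at $x$, and therefore it is zero. Now Theorem~\ref{main} says that the finite set $\Sigma_t\cap B$ is a single point.
\end{proof}

In \cite[Theorem 6.9]{GLN}, $\pi$ is only required to have an isolated critical point. The proof there identifies the monodromy of $f_t$ along a small circle with the monodromy of $f_0$. However, when $\pi$ has vanishing cycles, $f_t$ has other critical values, and the identification can fail. The conclusion can fail too. Our last example is a two-parameter version of the phenomenon found in \cite{BG}.

\begin{example}
Let $\mathfrak X\subset\C^5$ be defined by
\[
\operatorname{rank}\begin{pmatrix} z& y+t^3& x^2+t^2x+t^4+s\\ s& x-t^2& y-t^3\end{pmatrix}\le1,
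\]
and take $\pi=t$ and $F=s$. The equations are weighted homogeneous, with weights $1,2,3,4,5$ for $t,x,y,s,z$, so we may compute globally. The last two columns give the cubic
\[
E_{s,t}\colon\quad y^2=x^3+s(x-t^2),
\]
which passes through $P=(t^2,t^3)$. For $s\ne0$, the fibre of $(F,\pi)$ is $E_{s,t}\setminus\{P\}$. For $s=0$, it is the union of the cuspidal cubic in the plane $z=0$ and the line $\{P\}\times\C$. Thus $\mathfrak X$ is a determinantal threefold, flat over $\C^2$.

The curves $E_{s,0}$ with $s\ne0$ are smooth. So $X_0\setminus\{0\}$ is smooth, and $f_0$ has an isolated critical point. Its Milnor fibre is a torus with two punctures, whence $\mu(f_0)=3$. The map $(x,y)\mapsto(-x,-iy)$ is a geometric monodromy, and it has no fixed point on this fibre. So its trace on $H_1$ is $1$.

For $t\ne0$, the function $f_t$ has three critical points, and $X_t$ is smooth at all of them.
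\begin{itemize}
\item At the cusp, $x,y$ are local coordinates and $f_t=(y^2-x^3)/(x-t^2)$. This is an $A_2$ point on the zero level.
\item At $(P,0)$, the functions $x-t^2,z$ are local coordinates and $f_t=z(x-t^2)/(y+t^3)$. This is an $A_1$ point on the zero level.
\item The node of $E_{s,t}$ for $s=-27t^4/4$ is an $A_1$ point on another level.
\end{itemize}
Hence $\mathfrak X\setminus\{0\}$ is smooth, and $\pi$ is a submersion on it. In particular the Cohen--Macaulay space $\mathfrak X$ is normal and irreducible.

The open set $\{x\ne t^2\}$ of $\mathfrak X$ is isomorphic to $\C^*\times\C^2$, with coordinates $x-t^2,y,t$. Its fundamental group maps onto that of $\mathfrak X\setminus\{0\}$. The generator is killed, because $x-t^2$ is a local coordinate at $(P,0)$ for $t\neq0$. So the link of $\mathfrak X$ is simply connected, and $\mathfrak X$ is a Milnor space.

The total Milnor number on the zero level is constant, since $3=2+1$. At every critical point on the zero level, for every $t$, the trace of the monodromy is $1=(-1)^2$. All the hypotheses of \cite[Theorem 6.9]{GLN} are satisfied, and yet $f_t^{-1}(0)$ contains two non-trivial critical points for $t\neq0$.
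\end{example}

\end{document}
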